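\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\<}{{\langle}}
\renewcommand{\>}{{\rangle}}
\newcommand{\cg}{{\mathfrak{g}}}
\newcommand{\CL}{{\mathcal{L}}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\extd}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\ra}{\triangleleft}
\newcommand{\rbiprod}{{\cdot\kern-.33em\triangleright\!\!\!<}}
\renewcommand{\o}{{}_{(1)}}
\renewcommand{\t}{{}_{(2)}}
\renewcommand{\th}{{}_{(3)}}
\newcommand{\four}{{}_{(4)}}
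\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Extension and Duality for Augmented Differentials]{Extension and Duality for Augmented Differentials on Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative geometry, Hopf algebra, differential calculus, codifferential, crossed module, Nichols algebra, duality}
\subjclass[2020]{Primary 16T05, 58B32, 81R50}

\begin{abstract}
We solve the extension problem for augmented generalised differential calculi on a Hopf algebra $A$. At first order such a calculus is a pair of crossed module maps $\omega:A^+\to\Lambda^1$ and $\iota:\Lambda^1\to A^+$, and the problem is to extend it to a graded super-Hopf algebra with a differential $\extd$ and a codifferential $i$. We show that this is possible if and only if a canonical sequence $0\to\ker\iota\to E\to\coker\omega\to 0$ is exact and split. This can fail even for a standard 2-dimensional calculus on the line. Each splitting gives a unique minimal exterior algebra, every extension has exactly one of these as a subquotient, and the construction is self-dual. The left-invariant forms are computed by braided antisymmetrization on a space of dimension $\dim\Lambda^1+2$. No innerness, surjectivity, finite-dimensionality or invertibility of the antipode is assumed. We also show that extension to the Woronowicz exterior algebra is decided in degree 2, and deduce that it holds for the calculi of Majid and Tao on quasitriangular dual pairs.
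\end{abstract}

\maketitle

\section{Introduction}

A differential structure on a noncommutative algebra $A$ begins with a bimodule $\Omega^1$ of 1-forms and a derivation $\extd:A\to\Omega^1$. Geometry also needs forms of higher degree, and these involve further choices. The situation is well understood when $A$ is a Hopf algebra and the calculus is bicovariant and standard, meaning that $\Omega^1$ is spanned by the $a\extd b$. One then has the exterior algebra of Woronowicz \cite{Wor} at one extreme and the maximal prolongation at the other, and both are super-Hopf algebras \cite{Brz,Sch,MO}. Majid and Tao \cite{MT} dropped the spanning condition and brought in a second map, a codifferential $i:\Omega^1\to A$, which plays the role of interior product with a vector field. A calculus carrying both maps is called augmented, and Hopf algebra duality exchanges the two. The corresponding higher order object is a graded super-Hopf algebra on which $\extd$ and $i$ are derivations and coderivations of square zero.

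The basic question is which first order data come from such an object, and whether there is then a canonical one. It is shown in \cite{MT} that $\extd$ alone extends to a shuffle algebra and $i$ alone to a tensor algebra. The results for the two together, collected in \cite[Sec.~2.2]{MT2}, test whether the second operator survives on one of three particular algebras, each built from an inner or coinner calculus. For the Woronowicz algebra they treat $i$ only up to degree 2, and the extension of the quantum group augmentations is left open at the end of \cite[Sec.~5]{MT}. More recent work on prolongations \cite{Ma:hodge,FLT} and on codifferential calculi \cite{BM,Ben} takes one of the two operators at a time. Here we answer the question for all first order data on all Hopf algebras.

One would like every augmented calculus to extend, but Section~2 shows that this is false. The composite $D=i\extd$ is an infinitesimal automorphism of $A$, and in any extension the Lie derivative $\extd i+i\extd$ lifts it to an operator $L$ on the space $\Lambda^1$ of left-invariant 1-forms. Proposition~\ref{obstruction} identifies the possible $L$ with the splittings of a canonical sequence
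\[ 0\to\ker\iota\to E\to\coker\omega\to 0\]
of crossed modules, where $(\Lambda^1,\omega,\iota)$ is the first order data. This sequence can fail to be exact at either end, or be exact and fail to split (Example~\ref{counter}).

Section~3 contains the main result, Theorem~\ref{main}, that there is no other obstruction in any degree. For each $L$ there is an initial extension and a terminal one, and the image of the first in the second is the unique minimal extension $\Omega_L$. It is a subquotient of every extension with Lie derivative $L$. Theorem~\ref{antisym} computes it: we give an explicit solution of the braid relations on $W=k\vartheta\oplus\Lambda^1\oplus kc$ whose braided exterior algebra consists of the left-invariant forms of $\Omega_L$ with two Grassmann variables adjoined. Theorem~\ref{woron} then gives necessary and sufficient conditions, both in degree 2, for $\extd$ and $i$ to extend to the Woronowicz algebra in all degrees.

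In Section~4 we show that $\Omega_L$ is self-dual, in the sense that a pairing of first order data and Lie derivatives extends to the minimal exterior algebras and remains nondegenerate if it was so at first order. This frees the duality results \cite[Lem.~4.10, Cor.~4.13]{MT} for augmented calculi from innerness and finite-dimensionality. Finally, Section~5 computes $\Omega_L$ on enveloping algebras and settles the question left open for quantum groups. On any regular quasitriangular dual pair, factorisable or not, the augmented calculi of \cite{MT} extend to the Woronowicz algebras.

\section{First order augmented differentials}

Throughout, $k$ is any field and $A$ is any Hopf algebra over $k$, with $A^+=\ker\eps$ and $\pi(a)=a-\eps(a)$. Numbered references to \cite{MT} are to its arXiv version~3.

\subsection{Calculi and their extensions}

A crossed module is a right $A$-module and right $A$-comodule, with coaction written $\Delta_Rv=v_0\tens v_1$, such that $\Delta_R(v\ra a)=v_0\ra a\t\tens (Sa\o)v_1a\th$. The map $\Psi(v\tens w)=w_0\tens v\ra w_1$ obeys the braid relations; we never need it to be invertible. There are two crossed module structures on $A^+$,
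\begin{align}
a\ra b&=ab, & \Delta_Ra&=a\t\tens (Sa\o)a\th,\label{first}\\
a\ra b&=(Sb\o)ab\t, & \Delta_Ra&=\Delta a-1\tens a.\label{second}
\end{align}
An {\em augmented first order calculus} is a Hopf bimodule $\Omega^1$ with a derivation $\extd:A\to\Omega^1$ which is a bicomodule map, and a bimodule map $i:\Omega^1\to A$ with $\Delta i=(i\tens\id)\Delta_R+(\id\tens i)\Delta_L$. By \cite[Thm.~2.5, Lem.~4.1]{MT} this is the same as a crossed module $\Lambda^1$ with a morphism $\omega:A^+\to\Lambda^1$ for (\ref{first}) and a morphism $\iota:\Lambda^1\to A^+$ for (\ref{second}). Writing $\tilde\omega=\omega\pi$, we have $\Omega^1=A\tens\Lambda^1$ and
\[ va=a\o(v\ra a\t),\quad \Delta_Lv=1\tens v,\quad \extd a=a\o\tilde\omega(a\t),\quad i(av)=a\iota(v)\]
for $a\in A$, $v\in\Lambda^1$. The calculus is standard when $\omega$ is surjective.

Gradings are by $\N_0$ and tensor products follow the super sign rule. For an operator $f$ of degree $r$ we put $f_1=f\tens\id$ and $f_2=(-1)^{r|\ |}\tens f$, and similarly for three factors. We call $f$ a {\em biderivation} if it is a super-derivation and $\Delta f=(f_1+f_2)\Delta$. This implies $\eps f=0$.

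\begin{definition}
An {\em extension} of $(\Lambda^1,\omega,\iota)$ is an augmented strongly bicovariant exterior algebra \cite{MT} with this first order part. That is, it is a graded super-Hopf algebra $\Omega$, with $A$ in degree 0 and the given Hopf bimodule in degree 1, equipped with biderivations $\extd,i$ of degrees $1,-1$ which square to zero and extend the given maps. A {\em morphism} of extensions is a graded bialgebra map which commutes with $\extd,i$ and is the identity in degrees $0,1$.
\end{definition}

We use three standard facts. First, a graded super-bialgebra whose degree 0 part is a Hopf algebra has an antipode. Second, let $\Delta_{r,s}$ be the component of $\Delta$ in $\Omega^r\tens\Omega^s$, so that $\Delta_L=\Delta_{0,n}$ and $\Delta_R=\Delta_{n,0}$ on $\Omega^n$. By the Hopf module lemma $\Omega=A\tens\Lambda$, where $\Lambda$ is the subalgebra of left-invariant elements. The projection $\pr=\eps\tens\id:\Omega\to\Lambda$ obeys $\pr(va)=v\ra a$ and $x=x_{-1}\pr(x_0)$, where $\Delta_Lx=x_{-1}\tens x_0$. For $n\ge2$ the space
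\[ P^n=\{x\in\Omega^n\ |\ \Delta_{r,n-r}x=0\ \text{for}\ 0<r<n\}\]
is a Hopf sub-bimodule, so it vanishes if its left-invariant part does.

Third, the Woronowicz algebra $A\rbiprod B_-(\Lambda^1)$, where $B_-(\Lambda^1)$ is the tensor algebra modulo the kernels of the antisymmetrizers $[n,-\Psi]!$, is the only graded super-Hopf algebra with the given degrees $0,1$ which is generated by them and has $P^n=0$ for all $n\ge2$; see \cite{Nic,Sch2,AS}. Indeed, the vanishing of all $P^n$ says that the iterated coproducts $\Delta_{1,\dots,1}$ are injective. On products of $n$ elements of $\Lambda^1$ this map has the same kernel as $\pr^{\tens n}\Delta_{1,\dots,1}$, which is $[n,-\Psi]!$. No inverse of $S$ or $\Psi$ enters here.

\subsection{Lie derivatives and the obstruction}

The first order axioms show at once that $D=i\extd:A\to A$ is a biderivation. Equivalently, $\sigma=\id+tD$ is a bialgebra automorphism of $A[t]/(t^2)$ over $k[t]/(t^2)$. Hence $D$ commutes with $S$. Since $\iota\tilde\omega(a)=(Sa\o)Da\t$, it follows that
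\begin{equation}\label{commute} D\iota\omega=\iota\omega D.\end{equation}

\begin{definition}
A {\em Lie derivative} for $(\Lambda^1,\omega,\iota)$ is a linear map $L:\Lambda^1\to\Lambda^1$ such that for all $v\in\Lambda^1$, $a\in A$,
\begin{enumerate}[(L1)]
\item $L(v\ra a)=(Lv)\ra a+v\ra Da$,
\item $\Delta_RLv=Lv_0\tens v_1+v_0\tens Dv_1$,
\item $L\omega=\omega D$,
\item $\iota L=D\iota$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lie}
Given a linear map $L$, define $\CL$ on $A\oplus\Omega^1$ by $\CL a=Da$ and $\CL(av)=(Da)v+aLv$. Then $L$ is a Lie derivative iff $\CL$ obeys the biderivation rules in degrees $\le1$, $\CL\extd=\extd\CL$ on $A$ and $i\CL=\CL i$ on $\Omega^1$. In any extension, $\CL=\extd i+i\extd$ restricts to a Lie derivative on $\Lambda^1$.
\end{lemma}
\proof The rules for the left action and coaction hold by definition. We have
\begin{align*}
\CL(va)-(\CL v)a-vDa&=a\o\big(L(v\ra a\t)-(Lv)\ra a\t-v\ra Da\t\big),\\
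\CL\extd a-\extd Da&=a\o(L\tilde\omega-\tilde\omega D)(a\t),\\
(i\CL-Di)(av)&=a(\iota L-D\iota)(v).
\end{align*}
These account for (L1), (L3), (L4), while (L2) is the rule for the right coaction. In an extension, $\CL=\extd i+i\extd$ is a biderivation commuting with $\extd$ and $i$ \cite[Thm.~4.4]{MT}. It preserves $\Lambda^1$ because $\CL1=0$. \endproof

To decide whether $L$ exists, we twist $\Lambda^1[t]/(t^2)$ by $\sigma$, using $\sigma$ in the action and $\sigma^{-1}$ in the coaction. This gives a crossed module $\Lambda^D=\Lambda^1\oplus t\Lambda^1$ over $A$ with
\begin{align*}
(v+tw)\ra a&=v\ra a+t(w\ra a+v\ra Da),\\
\Delta_R(v+tw)&=v_0\tens v_1+t(w_0\tens w_1-v_0\tens Dv_1).
\end{align*}
The map $\omega\sigma$ and the coefficient of $t$ in $\sigma^{-1}\iota$ are morphisms $\omega^D:A^+\to\Lambda^D$ and $\iota^D:\Lambda^D\to A^+$, namely
\[ \omega^D(a)=\omega(a)+t\omega(Da),\quad \iota^D(v+tw)=\iota(w)-D\iota(v).\]
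By (\ref{commute}), $\iota^D\omega^D=0$. We put $E=\ker\iota^D/\im\omega^D$ and obtain a sequence of crossed modules
\begin{equation}\label{seq}
0\to\ker\iota\xrightarrow{\ j\ }E\xrightarrow{\ q\ }\coker\omega\to0,\qquad j(w)=[tw],\quad q[v+tw]=[v].
\end{equation}

\begin{proposition}\label{obstruction}
The sequence (\ref{seq}) is exact iff $\ker\omega$ and $\im\iota$ are stable under $D$. A Lie derivative exists iff (\ref{seq}) is exact and split. In this case the Lie derivatives correspond bijectively to the splittings, and form an affine space over the space $\Hom(\coker\omega,\ker\iota)$ of crossed module maps.
\end{proposition}
\proof Clearly $qj=0$. If $v+tw\in\ker\iota^D$ and $v=\omega(a)$, then subtracting $\omega^D(a)$ leaves $tw'$ with $\iota(w')=0$. So the sequence is always exact at $E$. The kernel of $j$ is $\omega D(\ker\omega)$. The class $[v]$ lies in the image of $q$ iff $D\iota(v)\in\im\iota$, a condition which depends only on $[v]$ by (\ref{commute}). This proves the first statement.

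For a linear map $L$ put $s(v)=v+tLv$. Then (L1), (L2) say that $s:\Lambda^1\to\Lambda^D$ is a morphism, (L3) says that $s\omega=\omega^D$, and (L4) that $\iota^Ds=0$. If these hold then $\ker\omega,\im\iota$ are $D$-stable and $s$ induces a section of $q$.

Conversely, let (\ref{seq}) be exact. Injectivity of $j$ means that setting $t=0$ is a bijection $\im\omega^D\to\im\omega$. Hence the natural map from $\ker\iota^D$ to the fibre product $\Lambda^1\times_{\coker\omega}E$ is an isomorphism. A section of $q$ therefore lifts uniquely to a morphism $s:\Lambda^1\to\ker\iota^D$ of the form $s(v)=v+tLv$. Both $s\omega(a)$ and $\omega^D(a)$ correspond to $(\omega(a),0)$, so they agree. The two constructions are mutually inverse. \endproof

\begin{corollary}\label{cases}
If $D=0$ then $L=0$ is a Lie derivative. If $\omega$ is surjective, a Lie derivative exists iff $\ker\omega$ is $D$-stable. If $\iota$ is injective, one exists iff $\im\iota$ is $D$-stable. In the last two cases it is unique.
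\end{corollary}

For example, a group algebra has no nonzero coderivations and the algebra of functions on a finite group has no nonzero derivations, so $D=0$ for all calculi on these. We do not know whether every Hopf algebra with a nonzero biderivation carries an obstructed calculus. We do see next that each of the three possible failures occurs by itself, over any field.

\begin{example}\label{counter}
We use polynomial algebras with primitive generators. In each case $D=x\,\partial/\partial x$.

(1) Let $A=k[x]$ and $\Lambda^1=A^+/(x^3-x^2)$ with trivial coaction. Let $\omega$ be the quotient map and $\iota(f)=f'(0)x$. This is a standard calculus of dimension 2. Since $\omega D(x^3-x^2)=\omega(x^2)\ne0$, the map $j$ is not injective.

(2) Let $A=k[x,y]$ and let $\iota$ be the inclusion of the span $\Lambda^1$ of $x,y,x^2+xy$, which is a crossed submodule for (\ref{second}). Let $\omega(f)=\frac{\partial f}{\partial x}(0)x$. Since $D(x^2+xy)=2x^2+xy\notin\Lambda^1$, the map $q$ is not surjective.

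(3) Let $A=k[x]$ and $\Lambda^1=ku\oplus kw$ with trivial coaction, $u\ra x=0$ and $w\ra x=w$. Let $\omega(f)=f'(0)u$, $\iota(u)=x$ and $\iota(w)=0$. Then $\ker\omega=(x^2)$ and $\im\iota=kx$ are $D$-stable, so (\ref{seq}) is exact. It does not split, because (L1) gives $Lw=(Lw)\ra x+w$, which fails on the coefficient of $w$.

By Lemma~\ref{lie}, none of these calculi has any extension. Dimension 2 is the least possible. If $\dim\Lambda^1=1$ and $D\ne0$, then $\omega$ is surjective and $\ker\omega=\ker\iota\omega$ is $D$-stable by (\ref{commute}), so there is no obstruction.
\end{example}

\section{Exterior algebras of an augmented calculus}

We now fix a Lie derivative $L$, and call an extension an {\em $L$-extension} if $\extd i+i\extd$ restricts to $L$ on $\Lambda^1$. There are no morphisms between extensions with different $L$.

\subsection{Universal and minimal extensions}

For the empty family, the next construction is the maximal prolongation of \cite{Sch,MO,FLT} without the spanning condition. The point is that $L$ is exactly what is needed to define $i$ on it.

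\begin{lemma}\label{amalgam}
Every family $\{\Omega_\alpha\}$ of $L$-extensions, possibly empty, has a coproduct in the category of $L$-extensions. It is generated as an algebra by $A,\Omega^1,\extd\Omega^1$ and the images of the $\Omega_\alpha$.
\end{lemma}
\proof By a first order map into a differential graded algebra (DGA) $B$ we mean an algebra map $A\to B^0$ and a bimodule map $\Omega^1\to B^1$ over it, commuting with $\extd$. Let $\Omega$ be the DGA such that DGA maps $\Omega\to B$ correspond to first order maps into $B$ together with DGA maps $\Omega_\alpha\to B$ extending them. It is the free DGA on the graded vector spaces $A,\Omega^1,\Omega_\alpha$ modulo the differential ideal expressing these conditions. It is generated as stated, so $A\oplus\Omega^1$ maps onto its degrees $0,1$. This map is also injective, as one sees by taking $B=A\oplus\Omega^1$ with zero in higher degrees.

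Bicovariance says that $\Delta$ on $A$ and $\Delta_L+\Delta_R$ on $\Omega^1$ form a first order map into $\Omega\tens\Omega$. The coproducts of the $\Omega_\alpha$ extend it, so we obtain a DGA map $\Delta:\Omega\to\Omega\tens\Omega$. The counit is obtained likewise, and the coalgebra axioms follow from uniqueness. Thus $\Omega$ is a graded super-Hopf algebra and $\extd$ is a biderivation.

Let $F$ be the DGA with basis $1,t,\extd t$, where $t$ has degree 0 and all products of $t,\extd t$ vanish. A map $\Omega\to F\tens\Omega$ of the form
\[ x\mapsto 1\tens x+t\tens\CL x+\extd t\tens ix\]
is a DGA map iff $\CL,i$ are super-derivations of degrees $0,-1$ with $\CL=\extd i+i\extd$. By Lemma~\ref{lie} this formula defines a first order map into $F\tens\Omega$, and it defines DGA maps $\Omega_\alpha\to F\tens\Omega$ extending it. We obtain a DGA map on $\Omega$, whose component along $1\in F$ is the identity by uniqueness. This defines $\CL$ and $i$ on $\Omega$.

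Now $i^2$ is a derivation and $\Delta i-(i_1+i_2)\Delta$ is a super-derivation along $\Delta$. Both vanish on $A,\Omega^1$ and the images of the $\Omega_\alpha$. For $\eta\in\Omega^1$, Lemma~\ref{lie} gives $i^2\extd\eta=i\CL\eta-Di\eta=0$ and
\[ \Delta i\extd\eta=\Delta(\CL\eta-\extd i\eta)=\big(\CL_1+\CL_2-(\extd_1+\extd_2)(i_1+i_2)\big)\Delta\eta=(i_1+i_2)\Delta\extd\eta.\]
So both vanish identically and $\Omega$ is an $L$-extension.

Finally, an $L$-extension $\Omega'$ with morphisms from the $\Omega_\alpha$ receives a unique compatible DGA map $g:\Omega\to\Omega'$. It is a coalgebra map by uniqueness. The super-derivation $gi-ig$ along $g$ vanishes on the generators, since $i\extd\eta=\CL\eta-\extd i\eta$ in both algebras. \endproof

We say that an extension is {\em reduced} if $N^n:=P^n\cap\ker i$ is zero for all $n\ge2$. We call a graded subspace $J\subseteq\bigoplus_{n\ge2}\Omega^n$ {\em admissible} if $\Delta J\subseteq J\tens\Omega+\Omega\tens J$ and $iJ\subseteq J$. Sums of admissible subspaces are admissible, so there is a largest one, $J(\Omega)$. This imitates the definition of a Nichols algebra \cite{AS}, with $i$ taken into account.

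\begin{lemma}\label{radical}
An extension $\Omega$ is reduced iff $J(\Omega)=0$. In general $J(\Omega)$ is an ideal stable under $\extd$, and $\Omega/J(\Omega)$ is a reduced extension. There is at most one morphism from any extension to a reduced one.
\end{lemma}
\proof Write $J=J(\Omega)$. If $J\ne0$, its lowest nonzero component lies in some $N^n$. Conversely, each $N^n$ is admissible. Indeed, for $x\in N^n$ we have $\Delta x=\Delta_Lx+\Delta_Rx\in A\tens P^n+P^n\tens A$. The components of $\Delta ix=0$ in degrees $(0,n-1)$ and $(n-1,0)$ give $(\id\tens i)\Delta_Lx=0$ and $(i\tens\id)\Delta_Rx=0$, so we may replace $P^n$ here by $N^n$.

The space $\Omega J\Omega$ is admissible, so $J$ is an ideal. The space $J+\CL J$ is admissible because $\CL$ is a coderivation commuting with $i$, so $\CL J\subseteq J$. Then $i\extd J\subseteq\CL J+\extd iJ\subseteq J+\extd J$, so $J+\extd J$ is admissible and $\extd J\subseteq J$. Thus $\Omega/J$ is an extension. It is reduced because the preimage of an admissible subspace is admissible.

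If two morphisms agree in degrees less than $n$, where $n\ge2$, then their difference in degree $n$ takes values in $N^n$. This gives the last statement by induction. \endproof

We call an extension {\em minimal} if it has no proper subextension and no proper quotient extension.

\begin{theorem}\label{main}
Let $(\Lambda^1,\omega,\iota)$ be an augmented first order calculus on any Hopf algebra $A$.
\begin{enumerate}[(1)]
\item It has an extension iff the sequence (\ref{seq}) is exact and split.
\item For every Lie derivative $L$, the category of $L$-extensions has an initial object $\Omega^{\rm in}_L$ and a terminal object $\Omega^{\rm ter}_L$.
\item The image $\Omega_L$ of $\Omega_L^{\rm in}\to\Omega^{\rm ter}_L$ is, up to isomorphism, the only minimal $L$-extension, and it is a subquotient of every $L$-extension. It is characterised among $L$-extensions by being reduced and generated by $A,\Omega^1,\extd\Omega^1$.
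\end{enumerate}
Hence the isomorphism classes of minimal extensions correspond bijectively to the splittings of (\ref{seq}) when it is exact.
\end{theorem}
\proof The empty family in Lemma~\ref{amalgam} gives $\Omega^{\rm in}_L$. Together with Lemma~\ref{lie} and Proposition~\ref{obstruction}, this proves (1).

In a reduced extension, $\Omega^n$ embeds in $\Omega^{n-1}\oplus\bigoplus_{0<r<n}\Omega^r\tens\Omega^{n-r}$ for $n\ge2$. The dimensions of the components are therefore bounded in terms of the first order data, and the isomorphism classes of reduced $L$-extensions form a set. Take the coproduct of a set of representatives and let $\Omega_L^{\rm ter}$ be its quotient by its largest admissible subspace. Every $L$-extension $\Omega$ maps to this through $\Omega/J(\Omega)$, and does so uniquely by Lemma~\ref{radical}. This proves (2).

For any $L$-extension $\Omega$, the image of $\Omega_L^{\rm in}\to\Omega$ is the subalgebra generated by $A,\Omega^1,\extd\Omega^1$, and is the smallest subextension. The kernel of any morphism is admissible, so $\Omega/J(\Omega)$ is the smallest quotient. Thus $\Omega$ is minimal iff it is reduced and generated as stated. The kernel $K$ of $\Omega^{\rm in}_L\to\Omega$ lies in $J(\Omega^{\rm in}_L)$, so the image maps onto $\Omega^{\rm in}_L/J(\Omega_L^{\rm in})$. If $\Omega$ is reduced then the admissible subspace $J(\Omega_L^{\rm in})/K$ of $\Omega$ vanishes, and the image is isomorphic to $\Omega^{\rm in}_L/J(\Omega_L^{\rm in})$. Applying this to $\Omega^{\rm ter}_L$ and to any minimal $L$-extension proves (3). \endproof

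We write $\Lambda_L$ for the left-invariant part of $\Omega_L$. It is generated by $\Lambda^1$ and $\extd\Lambda^1$. To see this, let $\Lambda'$ be the subalgebra they generate. The relations $va=a\o(v\ra a\t)$ and $(\extd v)a=\extd(va)+v\extd a$ show that $A\Lambda'$ is a subalgebra. It contains $A,\Omega^1,\extd\Omega^1$, so it is all of $\Omega_L$.

The theorem also applies with no augmentation, on taking $\iota=0$ and $L=0$. Then $i=0$ on $\Omega_L$, as it vanishes on the generators. So every generalised bicovariant calculus, inner or not, has a strongly bicovariant exterior algebra which is a subquotient of all the others.

\subsection{Construction by antisymmetrization}

Woronowicz \cite{Wor} defined $\extd$ by adjoining a 1-form which makes it inner; see \cite[Prop.~2.1]{MT2} for generalised calculi. The dual step adjoins a vector to a braided Leibniz algebra, cf.~\cite{KW}. The Lie derivative is what allows us to take both steps at once. Let $W=k\vartheta\oplus\Lambda^1\oplus kc$. Let $\hat\Psi:W\tens W\to W\tens W$ be the flip on $\vartheta\tens\vartheta$ and whenever one factor is $c$, and for $v,w\in\Lambda^1$ let
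\begin{equation}\label{hatpsi}
\begin{aligned}
\hat\Psi(v\tens w)&=\Psi(v\tens w)+c\tens v\ra\iota(w),\\
\hat\Psi(\vartheta\tens w)&=w\tens\vartheta+w_0\tens\tilde\omega(w_1)+c\tens\omega\iota(w),\\
\hat\Psi(v\tens\vartheta)&=\vartheta\tens v-c\tens Lv.
\end{aligned}
\end{equation}

\begin{theorem}\label{antisym}
For any Lie derivative $L$, the map $\hat\Psi$ obeys the braid relations, and $\Lambda_L$ is the subalgebra of $B_-(W)$ generated by the elements $v$ and $\vartheta v+v\vartheta$ for $v\in\Lambda^1$. On it $\extd$ is the super-commutator $[\vartheta,\ \}$. Moreover
\[ B_-(W)=\Lambda_L\oplus\Lambda_L\vartheta\oplus\Lambda_Lc\oplus\Lambda_L\vartheta c\]
is a free $\Lambda_L$-module on $1,\vartheta,c,\vartheta c$. In particular, if $\Lambda^1$ is finite-dimensional then
\[ \sum_n\dim\Lambda_L^n\,z^n=(1+z)^{-2}\sum_n{\rm rank}\,[n,-\hat\Psi]!\ z^n.\]
\end{theorem}
\proof We enlarge $\Omega_L$ in two steps and recognise the result as a Woronowicz algebra.

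The super-cocommutative Hopf algebra $U=k[\ell]\tens k[\vartheta]/(\vartheta^2)$, with $\ell,\vartheta$ primitive of degrees $0,1$, acts on $\Omega_L$ through the biderivations $\CL,\extd$. The cross product $\tilde\Omega=\Omega_L\rtimes U$ is therefore a graded super-Hopf algebra, with relations $[\ell,x]=\CL x$ and $[\vartheta,x\}=\extd x$ for $x\in\Omega_L$. Its degree 0 part is $\tilde A=A\rtimes k[\ell]$. We extend $i$ as a super-derivation by $i\ell=0$ and $i\vartheta=\ell$. This respects the relations, since $i\CL=\CL i$, $i(\vartheta^2)=[\ell,\vartheta]=0$ and
\[ i[\vartheta,x\}=[\ell,x]-[\vartheta,ix\}=\CL x-\extd ix=i\extd x.\]
Checking on generators shows that $i$ is still a biderivation of square zero.

Next let $\hat\Omega=\tilde\Omega\tens k[c]/(c^2)$ be the super tensor product, with $c$ primitive of degree 1 and $ic=0$. Regarding $c$ as the operator of left multiplication, we define a new coproduct
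\[ \hat\Delta=(\id+c_1i_2)\Delta.\]
This is an algebra map, because $c_1i_2$ is an even derivation with values in an ideal of square zero. It is counital because $\eps(c)=0$ and $\eps i=0$. The operators $c_r,i_s$ all anticommute and square to zero, so
\[ (\id+c_1i_2)\big(\id+(c_1+c_2)i_3\big)=(\id+c_2i_3)\big(\id+c_1(i_2+i_3)\big),\]
and this is coassociativity. Thus $(\hat\Omega,\hat\Delta)$ is a graded super-Hopf algebra with degree 0 part $\tilde A$. The left coaction is unchanged by the twist, so the left-invariant part is the free $\Lambda_L$-module on $1,\vartheta,c,\vartheta c$. In degree 1 this is $W$, and it is a crossed module over $\tilde A$ with $c$ trivial and
\begin{gather*}
\vartheta\ra a=\eps(a)\vartheta+\tilde\omega(a),\quad \vartheta\ra\ell=0,\quad v\ra\ell=-Lv,\\
\hat\Delta_R\vartheta=\vartheta\tens1+c\tens\ell,\quad\hat\Delta_Rv=v_0\tens v_1+c\tens\iota(v).
\end{gather*}
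Its braiding is (\ref{hatpsi}). Since $\extd\eta=\vartheta\eta+\eta\vartheta$ for $\eta\in\Omega^1$, the algebra $\hat\Omega$ is generated by its degrees $0,1$.

It remains to show that $P^n(\hat\Omega)=0$ for $n\ge2$. Let $z=x+yc$ be a left-invariant element of it, with $x,y\in\tilde\Omega$. The part of $\hat\Delta_{n-1,1}z$ having $c$ in the second factor only is $(\Delta_Ry)(1\tens c)$, so $y=0$. The part of $\hat\Delta z$ without $c$ now gives $z\in P^n(\tilde\Omega)$. The part of $\hat\Delta_{1,n-1}z$ with $c$ in the first factor is $c\tens iz$, so $iz=0$. Write $z=x'+y'\vartheta$ with $x',y'\in\Lambda_L$. The part of $\Delta_{n-1,1}z$ having $\vartheta$ in the second factor only is $(\Delta_Ry')(1\tens\vartheta)$, so $y'=0$. Thus $z\in N^n(\Omega_L)=0$.

Hence $\hat\Omega\cong\tilde A\rbiprod B_-(W)$, and all the statements follow on taking left-invariant parts. \endproof

\subsection{The Woronowicz exterior algebra}

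To compare $\Lambda_L$ with $B_-(\Lambda^1)$ we use the maps
\[ \rho(v)=v_0\tens\tilde\omega(v_1),\qquad \beta(v\tens w)=v\ra\iota(w).\]
In any $L$-extension, coassociativity gives $\Delta_{1,1}\Lambda^2\subseteq\Lambda^1\tens\Omega^1$, so we can define
\[ m:\Lambda^2\to(\Lambda^1\tens\Lambda^1)\oplus\Lambda^1,\quad m(x)=\big((\id\tens\pr)\Delta_{1,1}x,\ \pr(ix)\big).\]

\begin{lemma}\label{degtwo}
The kernel of $m$ is $\Lambda^2\cap N^2$, its first component has kernel $\Lambda^2\cap P^2$, and
\[ m(vw)=\big((\id-\Psi)(v\tens w),\,-\beta(v\tens w)\big),\qquad m(\extd v)=\big(-\rho(v),\,Lv-\omega\iota(v)\big).\]
Hence $m$ identifies $\Lambda_L^2$ with the image of the block matrix
\[ \begin{pmatrix}\id-\Psi&-\rho\\ -\beta&L-\omega\iota\end{pmatrix}.\]
An $L$-extension generated by its degrees $0,1$ exists iff the image of the second column lies in that of the first.
\end{lemma}
\proof Write $\Delta_{1,1}x=x'\tens x''$. Coassociativity gives
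\[ x'\tens x''=x'\tens x''_{-1}\pr(x''_0)=x'_0\tens x'_1\pr(x''),\]
so the first component of $m(x)$ vanishes iff $x\in P^2$. In that case $\Delta_Lix=1\tens ix$, so $\pr(ix)=ix$. The formulae follow by applying $\pr$ to
\begin{align*}
\Delta_{1,1}(vw)&=v_0\tens v_1w-w_0\tens vw_1,& i(vw)&=\iota(v)w-v\iota(w),\\
\Delta_{1,1}\extd v&=-v_0\tens\extd v_1,& i\extd v&=Lv-\extd\iota(v).
\end{align*}
On $\Lambda_L^2=\Lambda^1\Lambda^1+\extd\Lambda^1$ the map $m$ is injective. The last condition is necessary, since $\extd\Lambda^1\subseteq\Lambda^1\Lambda^1$ in such an extension. If it holds then $\Omega_L$ is such an extension. \endproof

The necessity of the following two conditions, and the uniqueness, are in \cite[Cor.~4.11 and Sec.~4.2]{MT}. We show that they suffice in all degrees.

\begin{theorem}\label{woron}
Let $(\Lambda^1,\omega,\iota)$ be any augmented first order calculus.
\begin{enumerate}[(1)]
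\item $\extd$ extends to a biderivation of square zero on $A\rbiprod B_-(\Lambda^1)$ iff $\im\rho\subseteq\im(\id-\Psi)$.
\item $i$ extends to a biderivation of square zero on $A\rbiprod B_-(\Lambda^1)$ iff $\ker(\id-\Psi)\subseteq\ker\beta$.
\end{enumerate}
The extensions are unique. If both exist then $A\rbiprod B_-(\Lambda^1)=\Omega_L$ for
\[ L=\omega\iota+\beta(\id-\Psi)^{-1}\rho,\]
where any choice of preimage may be used.
\end{theorem}
\proof (1) is a statement about the data $(\Lambda^1,\omega,0)$, for which $L=0$ is a Lie derivative. Necessity follows from Lemma~\ref{degtwo}. If the condition holds, the same lemma shows that the minimal extension for $L=0$ is generated by degrees $0,1$. It has $i=0$, so $P^n=N^n=0$ for all $n\ge2$. It is therefore the Woronowicz algebra.

(2) is a statement about the data $(\Lambda^1,0,\iota)$, again with $L=0$. An element of $\ker(\id-\Psi)$ has product zero in $B_-(\Lambda^1)$, so the formula for $m$ gives necessity. Conversely, in the minimal extension we have $m(\extd v)=0$, so it is generated by degrees $0,1$. A left-invariant element of $P^2$ is the product of an element of $\ker(\id-\Psi)$. By assumption it is killed by $m$, so $P^2=0$. For $n\ge3$ the coderivation property gives $iP^n\subseteq P^{n-1}$, so $P^n=N^n=0$ by induction. We again have the Woronowicz algebra.

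A super-derivation is determined by its values in degrees $0,1$, and $\extd v$ is determined by the first component of $m(\extd v)$. This gives uniqueness. If both conditions hold, we have an extension which is minimal by Theorem~\ref{main}. In it $-\extd v$ is the product of any $\xi\in\Lambda^1\tens\Lambda^1$ with $(\id-\Psi)\xi=\rho(v)$, and the second component of $m(\extd v)$ gives $L$. \endproof

Two cases will be needed later. If $\omega(a)=\theta\ra a$ with $\Delta_R\theta=\theta\tens1$, then the first condition holds because
\begin{equation}\label{inner}\rho(v)=-(\id-\Psi)(\theta\tens v+v\tens\theta).\end{equation}
If $\iota(v)=f(v_0)v_1-f(v)1$ for a functional $f$ with $f(v\ra a)=\eps(a)f(v)$, then the second holds because
\begin{equation}\label{coinner}\beta=-(f\tens\id+\id\tens f)(\id-\Psi).\end{equation}
The conditions are not automatic. For instance, let $A=k\Z$ with generator $g$, and let $\Lambda^1=ku\oplus kv$ with trivial action, $\Delta_Ru=u\tens1$, $\Delta_Rv=v\tens g$ and $\omega(g^n-1)=nu$. Then $\Psi$ is the flip and $\rho(v)=v\tens u$, so $\extd v$ is a new generator in every extension.

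We can also decide at first order when an inner calculus has an inner extension. This should be compared with \cite[Prop.~4.5]{MT}, which asks that $\theta\ra\iota(\theta)$ be graded central in a particular exterior algebra.

\begin{corollary}
Let $\omega(a)=\theta\ra a$ with $\Delta_R\theta=\theta\tens1$. There is an extension with $\extd=[\theta,\ \}$ iff $(\theta\ra\iota(\theta))\ra A^+=0$.
\end{corollary}
\proof The element $x=\iota(\theta)$ is primitive and $D=[x,\ ]$. The map $Lv=-v\ra x$ obeys (L1), (L2), (L4), and (L3) reads $\theta\ra xa=0$ for $a\in A^+$. An inner extension has $\CL=[x,\ ]$, which restricts to this $L$, so the condition is necessary. If it holds, then (\ref{inner}) and Lemma~\ref{degtwo} give $m(\theta v+v\theta)=m(\extd v)$ in $\Omega_L$. So $\Omega_L$ is generated by $A,\Lambda^1$, where $\extd$ and $[\theta,\ \}$ agree. \endproof

\section{Duality}

Let $A,H$ be dually paired Hopf algebras, with augmented first order calculi $(\Lambda^1,\omega,\iota)$ and $(\Lambda'^1,\omega',\iota')$ respectively. Following \cite[Sec.~4.3]{MT}, the calculi are {\em dually paired} if there is a pairing of $\Lambda^1$ with $\Lambda'^1$ such that
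\[ \<v\ra a,\phi\>=\<v,\phi_0\>\<a,\phi_1\>,\qquad\<v,\phi\ra h\>=\<v_0,\phi\>\<v_1,h\>,\]
and $\omega,\iota$ are adjoint to $\iota',\omega'$ respectively. We pair the 1-forms by $\<av,h\phi\>=\<a,h\>\<v,\phi\>$. The left and right actions on each side are then adjoint to the left and right coactions on the other, and $\extd,i$ are adjoint to $i',\extd'$. In particular $D$ is adjoint to $D'$.

A {\em pairing of extensions} is a bialgebra pairing which extends this one, makes different degrees orthogonal and makes $\extd,i$ adjoint to $i',\extd'$. Tensor products are paired factor by factor, without signs.

\begin{theorem}\label{duality}
Let $L,L'$ be mutually adjoint Lie derivatives for dually paired calculi.
\begin{enumerate}[(1)]
\item $\Omega^{\rm in}_L$ has a unique pairing with every $L'$-extension.
\item $\Omega_L$ has a unique pairing with $\Omega_{L'}$. It is nondegenerate if the pairings of $A$ with $H$ and of $\Lambda^1$ with $\Lambda'^1$ are nondegenerate.
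\end{enumerate}
If these two pairings are nondegenerate and $\Lambda^1$ is finite-dimensional, then transposition is a bijection between the Lie derivatives on the two sides. In particular, one calculus extends iff the other does.
\end{theorem}
\proof (1) Let $\Omega'$ be an $L'$-extension. Its graded dual $\Omega'^*$ is a DGA under convolution, with differential $i'^*$. The first order pairing is a first order map into $\Omega'^*$. By the proof of Lemma~\ref{amalgam} it extends uniquely to a DGA map $g:\Omega_L^{\rm in}\to\Omega'^*$, and we put $\<x,y\>=g(x)(y)$. The product and $\extd$ on the left are then adjoint to the coproduct and $i'$ on the right.

The graded dual of $\Omega'\tens\Omega'$ is likewise a DGA. The maps sending $x$ to the functionals $y\tens y'\mapsto\<x,yy'\>$ and $y\tens y'\mapsto\<\Delta x,y\tens y'\>$ are DGA maps into it. They agree in degrees $0,1$ and hence everywhere, so we have a bialgebra pairing.

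Next, $gi-\extd'^*g$ is a super-derivation along $g$ which vanishes on $A$ and $\Omega^1$. Since $\CL$ and $\CL'$ are adjoint on 1-forms, for $\eta\in\Omega^1$ we have
\[ g(i\extd\eta)=g(\CL\eta)-g(\extd i\eta)=(\CL'^*-i'^*\extd'^*)g(\eta)=\extd'^*i'^*g(\eta)=\extd'^*g(\extd\eta).\]
So it vanishes on all the generators, and $i$ is adjoint to $\extd'$.

(2) Take $\Omega'=\Omega_{L'}$. The annihilator of $J(\Omega^{\rm in}_L)$ in $\Omega_{L'}$ is a subalgebra, is stable under $\extd'$ and contains degrees $0,1$. It is therefore all of $\Omega_{L'}$, and the pairing descends to $\Omega_L$. The annihilator of $\Omega_{L'}$ in $\Omega_L$ is a graded coideal stable under $i$. If the first order pairings are nondegenerate, it lies in degrees $\ge2$, so it is admissible and hence zero. The same argument applies on the other side.

For the last statement, $\Lambda'^1$ is the full dual of $\Lambda^1$. By nondegeneracy, transposition exchanges (L1) with (L2) and (L3) with (L4). Now apply Theorem~\ref{main}. \endproof

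When $A$ and $\Lambda^1$ are finite-dimensional, the initial and terminal extensions have finite-dimensional components, so passing to graded duals exchanges them.

We note also that for dually paired calculi, $\Psi,\rho,\beta$ are adjoint to $\Psi',\beta',\rho'$, directly from the definitions. So if both calculi satisfy the conditions of Theorem~\ref{woron}, the two Lie derivatives given there are adjoint. Indeed, if $(\id-\Psi)\xi=\rho(v)$ and $(\id-\Psi')\xi'=\rho'(\phi)$, then $\<\beta\xi,\phi\>=\<(\id-\Psi)\xi,\xi'\>=\<v,\beta'\xi'\>$.

\section{Augmented calculi on enveloping algebras and quantum groups}

We begin with $A=U(\cg)$ and a right $\cg$-module $\Lambda^1$ with trivial coaction. The first order data are a cocycle $\omega:\cg\to\Lambda^1$ and a module map $\iota:\Lambda^1\to\cg$. The Grassmann algebra on $\Lambda^1$ is shown in \cite[Prop.~4.7]{MT} to be augmented when $v\ra\iota(v)=0$ for all $v$. The general case is as follows.

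\begin{proposition}
Let $k$ have characteristic zero. The minimal extensions of this calculus on $U(\cg)$ correspond to the linear maps $\phi:\Lambda^1\to\ker\iota$ with $\phi\omega(\cg)=0$ and
\[ \phi(v\ra\xi)-\phi(v)\ra\xi=v\ra\iota\omega(\xi)+\omega(\xi)\ra\iota(v),\quad\forall v\in\Lambda^1,\ \xi\in\cg,\]
by $L=\omega\iota+\phi$. The algebra $\Lambda_L$ is the enveloping algebra of a Lie superalgebra with $\Lambda^1$ in degree 1, nothing above degree 2, and degree 2 part isomorphic to
\[ Z={\rm span}\{v\ra\iota(v)\ |\ v\in\Lambda^1\}+\im\phi.\]
In finite dimensions its Hilbert series is $(1+z)^{\dim\Lambda^1}(1-z^2)^{-\dim Z}$.
\end{proposition}
\proof Here $D=\iota\omega$ on $\cg$ and (L2) is automatic. It suffices to impose (L1) and (L3) on $\cg$. The cocycle identity gives $\omega\iota(v\ra\xi)=\omega\iota(v)\ra\xi-\omega(\xi)\ra\iota(v)$, so (L1) becomes the displayed equation. Conditions (L3), (L4) become $\phi\omega(\cg)=0$ and $\iota\phi=0$.

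The generators $v,\extd v$ of $\Lambda_L$ are primitive. A connected graded super-Hopf algebra in characteristic zero which is generated by primitives is the enveloping algebra of its primitive elements \cite{MM}. In degree $n\ge2$ these are $\Lambda_L^n\cap P^n$. For $n\ge3$ we have $iP^n\subseteq N^{n-1}=0$, so $P^n=N^n=0$. Since $\Psi$ is the flip and $\rho=0$, Lemma~\ref{degtwo} identifies $\Lambda_L^2\cap P^2$ with $\beta(\ker(\id-\Psi))+\im\phi=Z$. The Hilbert series follows from the PBW theorem. \endproof

For $\omega=0$ and $L=0$, the space $Z$ is the ideal of squares in the Leibniz algebra $(\Lambda^1,\beta)$. The resulting differential graded Lie algebra $Z\to\Lambda^1\to\cg$ is familiar in that context, cf.~\cite{Mos}.

We now turn to quantum groups, in the setting of \cite[Sec.~5]{MT}. Let $A,H$ be nondegenerately paired, and let $R$ be a coquasitriangular structure on $A$ of the form $R(a,b)=\<b,R_1(a)\>=\<a,R_2(b)\>$ for maps $R_1,R_2:A\to H$. Thus
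\begin{gather*}
R(ab,c)=R(a,c\o)R(b,c\t),\quad R(a,bc)=R(a\o,c)R(a\t,b),\\
R(a\o,b\o)a\t b\t=b\o a\o R(a\t,b\t),\quad R(Sa,Sb)=R(a,b).
\end{gather*}
Put $Q_1(a)=R_2(a\o)R_1(a\t)$ and $Q_2(a)=R_1(a\o)R_2(a\t)$. Then $A$ is an $H$-crossed module by
\begin{equation}\label{Hcross} a\ra h=a\t\<a\o Sa\th,h\>,\qquad\Delta_Ra=a\t\tens R_1(a\o)R_2(a\th),\end{equation}
and so is $A^+$, with $1\tens Q_2(a)$ subtracted from the coaction. The pair is {\em regular} if there is a coaction of $A$ on $H$ adjoint to this action. In this case $H^+$ is an $A$-crossed module adjoint to $A^+$, with action $h\ra a=R_2(a\o)hR_1(a\t)$.

Let $I\subseteq H^+$ be a two-sided ideal. By \cite[Prop.~5.3, Cor.~5.4]{MT}, there is a differential calculus on $A$ with $\Lambda^1=H^+/I$ and $\omega=Q_1$, dual to a codifferential calculus on $H$ with $\Lambda'^1=I^\perp\subseteq A^+$ and $\iota'=Q_2$. An element $\theta^*\in I^\perp$ with $\Delta_R\theta^*=\theta^*\tens1$ makes these into dually paired augmented calculi, with
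\[ \omega'(h)=\theta^*\ra h,\qquad\iota(v)=\<v_0,\theta^*\>v_1-\<v,\theta^*\>1.\]

\begin{theorem}\label{quantum}
For every regular quasitriangular dual pair and every $I$, the differential extends to $A\rbiprod B_-(H^+/I)$ and the codifferential extends to $H\rbiprod B_-(I^\perp)$. For every $\theta^*$ as above, these two algebras are minimal extensions of the augmented calculi and are dually paired as extensions.
\end{theorem}
\proof We use the transmuted product on $A$ and its braided commutativity, cf.~\cite{Ma:book}, which we verify in the form needed. Let $\mu(a\tens b)=a\o\,(b\ra R_2(Sa\t))$. The axioms for $R$ give
\begin{align*}
\mu(a\tens b)&=R(b\o,Sa\th)\,a\o b\t\,R(b\th,a\t)\\
&=R(b\o,Sa\th)R(b\t,a\o)\,b\th a\t=b\t\,(a\ra R_1(b\o)).
\end{align*}
Let $\Psi_A$ be the braiding of (\ref{Hcross}). Since $R_2$ reverses products,
\[ \mu\Psi_A(a\tens b)=b\t\,\big(a\ra R_1(b\o)R_2(b\four)R_2(Sb\th)\big)=b\t\,(a\ra R_1(b\o))=\mu(a\tens b).\]
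On $A^+\tens A^+$ we have $\Psi'=\Psi_A-1\tens\beta'$, and $\mu(1\tens b)=b$. Hence
\begin{equation}\label{betamu}\beta'=\mu(\id-\Psi').\end{equation}
Restricting to $I^\perp$, Theorem~\ref{woron}(2) shows that the codifferential extends.

By regularity, $\mu$ has a transpose with values in $H\tens H$, namely
\[ \mu^*(h)=h\o\,SR_1\big((h\t)_1\big)\tens(h\t)_0.\]
The pairing of $H^+$ with $A^+$ is nondegenerate, so the transpose of (\ref{betamu}) is the identity $\rho=(\id-\Psi)(\pi\tens\pi)\mu^*$ on $H^+$. Projecting to $H^+/I$ gives $\im\rho\subseteq\im(\id-\Psi)$ there, so the differential extends by Theorem~\ref{woron}(1).

Given $\theta^*$, the remaining condition on $H$ holds by (\ref{inner}). The remaining condition on $A$ holds by (\ref{coinner}) with $f=\<\ ,\theta^*\>$, which is invariant under the action because $\theta^*$ is invariant under the coaction. Both algebras are then minimal extensions by Theorem~\ref{woron}. Their Lie derivatives are adjoint, as noted at the end of Section~4, so they are paired by Theorem~\ref{duality}. \endproof

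\begin{thebibliography}{99}

\bibitem{AS} N. Andruskiewitsch and H.-J. Schneider, Pointed Hopf algebras, in {\em New Directions in Hopf Algebras}, MSRI Publ. 43 (2002) 1--68.

\bibitem{Ben} J. Benner, Codifferential calculi on quantum homogeneous spaces, arXiv:2606.09687.

\bibitem{BM} A. Borowiec and P. Mieszkalski, Bicovariant codifferential calculi, arXiv:2602.12493.

\bibitem{Brz} T. Brzezi\'nski, Remarks on bicovariant differential calculi and exterior Hopf algebras, Lett. Math. Phys. 27 (1993) 287--300.

\bibitem{FLT} K.J. Flood, G. Lobbia and G. Tendas, Canonical differential calculi via functorial geometrization, arXiv:2512.20742.

\bibitem{KW} U. Kr\"ahmer and F. Wagemann, Racks, Leibniz algebras and Yetter-Drinfel'd modules, arXiv:1403.4148.

\bibitem{Ma:book} S. Majid, {\em Foundations of Quantum Group Theory}, Cambridge University Press, 1995.

\bibitem{Ma:hodge} S. Majid, Hodge star as braided Fourier transform, arXiv:1511.00190.

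\bibitem{MO} S. Majid and R. Oeckl, Twisting of quantum differentials and the Planck scale Hopf algebra, Commun. Math. Phys. 205 (1999) 617--655.

\bibitem{MT} S. Majid and W.-Q. Tao, Duality for generalised differentials on quantum groups and Hopf quivers, arXiv:1207.7001v3. Published in part as: Duality for generalised differentials on quantum groups, J. Algebra 439 (2015) 67--109.

\bibitem{MT2} S. Majid and W.-Q. Tao, Generalised noncommutative geometry on finite groups and Hopf quivers, arXiv:1612.09258.

\bibitem{MM} J.W. Milnor and J.C. Moore, On the structure of Hopf algebras, Ann. of Math. 81 (1965) 211--264.

\bibitem{Mos} J. Mostovoy, Differential graded Lie algebras and Leibniz algebra cohomology, Int. Math. Res. Not. (2022).

\bibitem{Nic} W.D. Nichols, Bialgebras of type one, Comm. Algebra 6 (1978) 1521--1552.

\bibitem{Sch} P. Schauenburg, Differential-graded Hopf algebras and quantum group differential calculi, J. Algebra 180 (1996) 239--286.

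\bibitem{Sch2} P. Schauenburg, A characterization of the Borel-like subalgebras of quantum enveloping algebras, Comm. Algebra 24 (1996) 2811--2823.

\bibitem{Wor} S.L. Woronowicz, Differential calculus on compact matrix pseudogroups (quantum groups), Commun. Math. Phys. 122 (1989) 125--170.

\end{thebibliography}

\end{document}
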